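\documentclass[a4paper, oneside, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\id}{id}

\title{Weinstein h-cobordisms and subcritical surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Courte showed that the two ends of a flexible Weinstein h-cobordism of dimension at least $6$ are contactomorphic after connected sum with $l$ copies of a product of spheres, where $l$ is the size of a matrix representing the Whitehead torsion. We give a simpler proof: both stabilized ends result from the same subcritical surgery on the lower end.
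\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ends $M$ and $M'$ of a flexible Weinstein h-cobordism $W$ of dimension $2n\geq 6$ have exact symplectomorphic symplectizations, and yet they may fail to be diffeomorphic \cite{Cou14}. In smooth topology, Hatcher and Lawson \cite{HL76} observed that the difference between the ends of an h-cobordism disappears after connected sum with enough products of spheres. The main theorem of Courte's paper \cite{Cou16}, stated below as theorem \ref{main}, is the contact version of this fact.

This note gives a simpler proof of that theorem, in all its cases and with the same number $l$ of summands. The idea is to enlarge $W$ by $l$ trivial handles of index $k$, so that its upper end becomes the stabilization of $M'$. The new handles absorb the torsion, and the enlarged cobordism can be built on $M$ with $l$ handles of index $k$ and no others. Its frame bundle retracts onto the part lying over $M$, which forces the framed attaching spheres to be null-homotopic. They are subcritical, so this determines them up to isotopy. The stabilization of $M'$ therefore does not depend on $W$, and we may replace $W$ by the trivial cobordism.

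Section \ref{sec:earlier} compares this argument with the original one, and section \ref{sec:proofs} contains the statements and proofs. The examples of non-conjugate contact structures in \cite[section 3]{Cou16} are independent of the stabilization theorem and are not discussed here.

\section{The stabilization theorem}

\subsection{Courte's argument}\label{sec:earlier}

The only earlier proof we know of is that of \cite{Cou16}. Following Hatcher and Lawson, it puts $W$ in a normal form with handles of index $k$ and $k+1$, and identifies the middle level with each of the two stabilized ends. For this, Courte creates $l$ more pairs of critical points, slides handles, and performs Whitney moves using the h-principles of Gromov and of Murphy \cite{Mur12}. Each move has to be realized by a Weinstein homotopy that preserves the contact structure of the middle level. A separate lemma \cite[lemma 2.5]{Cou16}, proved by a further sequence of Weinstein deformations, then describes the level between two cancelling critical points. The construction is carried out once below the middle level and once above it.

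In the proof below there is no level to preserve. All handle moves are therefore made in the smooth category, and are lifted together by the theorem of Cieliebak and Eliashberg that Courte already needs to reach the normal form. The lemma on cancelling pairs, the separate Weinstein births, slides and Whitney moves, and the dual construction all disappear. They are replaced by lemma \ref{null}, a direct application of Gromov's h-principle. Loose Legendrians enter only through the lifting theorem.

We keep from \cite{Cou16} the normal form and the use of block row operations, which goes back to Whitehead's lemma. Describing subcritical handles by homotopy data is also standard (see \cite{Eli90,CE12}), and we claim no novelty for lemma \ref{null}. Our contribution is to work with the enlarged cobordism and to recognize its handles through the retraction of frame bundles.

\subsection{Main results and proofs}\label{sec:proofs}

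Fix integers $n\geq 3$, $2\leq k\leq n-1$ and $l\geq 0$. Let $B$ be the standard Weinstein domain with completion $T^*S^k\times\C^{n-k}$, equipped with a Morse function having two critical points, of index $0$ and $k$. Its boundary is $S^k\times S^{2n-k-1}$ with the contact structure considered in \cite{Cou16}. For a closed connected contact manifold $M$ of dimension $2n-1$, we write
\[M_l=M\#(S^k\times S^{2n-k-1})^{\# l}\]
for the contact connected sum of $M$ with $l$ copies of $\partial B$. All contact structures are cooriented.

\begin{thm}[Courte]\label{main}
Let $W$ be a flexible Weinstein h-cobordism of dimension $2n$ from $M$ to $M'$, where $M$ and $M'$ are closed connected contact manifolds. If the Whitehead torsion of $W$ has a representative in $\GL_l(\Z[\pi_1M])$, then $M_l$ and $M'_l$ are contactomorphic.
\end{thm}

The same proof gives \cite[corollary 2.2]{Cou16}.

\begin{cor}[Courte]\label{cor}
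Suppose that $M=N_l$ for a closed connected contact manifold $N$, and that $\GL_l(\Z[\pi_1M])\to\Wh(\pi_1M)$ is onto. Then the upper end of every flexible Weinstein h-cobordism starting from $M$ is contactomorphic to $M$.
\end{cor}

\begin{rem}
The theorem applies in particular to the smallest possible $l$, as it is stated in \cite{Cou16}. The extreme values $k=2$ and $k=n-1$ are included.
\end{rem}

We use five known results. The first two are steps in the proof of the smooth s-cobordism theorem; see \cite{Ker65}, \cite[chapter 1]{Luc02} and, for the translation between handles and functions, \cite{Mil65}. Call a path of functions on a cobordism of dimension $2n$ \emph{admissible} if it is fixed near the boundary, its only degenerate critical points are births and deaths, and no critical point has index greater than $n$.

\medskip
\noindent\textbf{(A) Normal form.} \emph{On a connected h-cobordism of dimension $2n$ whose torsion is represented by a matrix of size $l$, every Morse function with indices at most $n$ is joined by an admissible path to an ordered Morse function with $l$ critical points of index $k$, $l$ of index $k+1$, and no others.}

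This is also the starting point in \cite{Cou16}. The usual procedure is admissible because it trades an index $j<k$ for $j+2\leq n$ and an index $j>k+1$ for $j-2$, and afterwards involves only the indices $k$ and $k+1$.

\medskip
\noindent\textbf{(B) Slides and cancellation.} \emph{Let $Y$ be a cobordism of dimension $2n$ built on a connected manifold $M$ with handles of index $k$ and $k+1$, such that $\pi=\pi_1M\to\pi_1Y$ is an isomorphism. Write the boundary operator of the handle complex as a matrix over $\Z[\pi]$, with one row for each $k$-handle. Adding a multiple of one row to another is realized by sliding $k$-handles. If the matrix has the block form $\binom{0}{1}$, then all the $(k+1)$-handles cancel against $k$-handles. These operations are realized by admissible paths.}

The hypothesis on $\pi_1$ is what makes the Whitney trick available when $k=2$.

\medskip
\noindent\textbf{(C) Lifting} \cite[theorem 14.1]{CE12}. \emph{If $(\omega_0,X_0,\phi_0)$ is a flexible Weinstein structure on a cobordism of dimension $2n\geq 6$, then every admissible path $\phi_t$ lifts to a Weinstein homotopy $(\omega_t,X_t,\phi_t)$, fixed near the lower boundary and fixed up to scaling near the upper boundary.}

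In particular, neither contact boundary changes.

\medskip
Let $\Lambda$ be the disjoint union of $l$ copies of the unit sphere $S^{k-1}\subset\R^k\subset\C^n$. A \emph{formal isotropic embedding} of $\Lambda$ in $(M^{2n-1},\xi)$ is an embedding $f$ together with a homotopy of monomorphisms $T\Lambda\to f^*TM$ from $df$ to a monomorphism with isotropic image in $\xi$. An isotropic embedding is a formal one, with the constant homotopy. Since $\dim\Lambda<n-1$, the following holds.

\medskip
\noindent\textbf{(D) Gromov's h-principle} (\cite{Gro86}; see \cite[theorem 7.11]{CE12} or \cite[section 2.1]{CE14}). \emph{A path of formal isotropic embeddings of $\Lambda$ joining two isotropic embeddings is homotopic, with fixed endpoints, to a path of isotropic embeddings.}

\medskip
Let $E\to\Lambda$ be the symplectic vector bundle whose fibre at $x$ is the Hermitian orthogonal of $x$ in $\C^n$. Thus
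\[E=(T\Lambda\otimes\C)\oplus\C^{n-k}\qquad\text{and}\qquad \C\oplus E=\Lambda\times\C^n,\]
where $1\in\C$ corresponds to the vector $-x$. A contact form makes $\xi$ a symplectic vector bundle; its choice will not matter. A \emph{framed link} in $M$ is an isotropic embedding $f:\Lambda\to M$ together with a symplectic isomorphism $\Phi:E\to f^*\xi$ extending $df$. Up to a contractible choice, $\Phi$ is the same as a trivialization of the symplectic normal bundle of $f$.

\medskip
\noindent\textbf{(E) Contact surgery} (\cite{Wei91}, \cite[section 6.2]{Gei08}, \cite[chapters 11 and 12]{CE12}). \emph{Attaching Weinstein $k$-handles along a framed link gives a Weinstein cobordism, the trace of the surgery. Up to contactomorphism, its upper end depends only on the isotopy class of the framed link. Conversely, a Weinstein cobordism whose critical points have index $k$ and lie on one level becomes such a trace after a homotopy making it standard near these points} \cite[proposition 12.12]{CE12}.

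\medskip
Denote by $P(M)\to M$ the bundle of symplectic frames of $\C\oplus\xi$. A framed link has a \emph{frame map}
\[\gamma=\id_{\C}\oplus\,\Phi:\Lambda\to P(M).\]
We call the link \emph{null} if $\gamma$ is null-homotopic on each component of $\Lambda$.

For a Weinstein cobordism $Y$ starting from $M$, denote by $P(Y)$ the bundle of symplectic frames of $TY$. The Liouville and Reeb fields give a splitting $TY|_M=\C\oplus\xi$, so that $P(Y)|_M=P(M)$. The model handle is a neighbourhood of the disc $D^k\subset\R^k$ in $\C^n$. Along $S^{k-1}$ its Liouville field is $-x$ and its contact hyperplane is $E$, which is glued to $\xi$ by $\Phi$. Hence $\gamma$ is the restriction of the constant frame of $\C^n$, and it extends over the core discs:
\begin{equation}\label{dies}
\text{if $Y$ is the trace, each component of $\gamma$ is null-homotopic in $P(Y)$.}
\end{equation}

\begin{lem}\label{null}
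In a connected contact manifold $M^{2n-1}$, any two null framed links with $l$ components are isotopic as framed links.
\end{lem}

\begin{proof}
Let $(f_0,\Phi_0)$ and $(f_1,\Phi_1)$ be the two links. Since $P(M)$ is connected, their frame maps are joined by a homotopy $\gamma_t$, which covers a homotopy $f_t:\Lambda\to M$. Three dimension counts on the $k$-dimensional manifold $\Lambda\times[0,1]$ turn this into a path of formal isotropic embeddings. All deformations are fixed at $t=0,1$.
\begin{enumerate}
\item Since $2(k-1)+1<2n-1$, a generic perturbation of $\gamma_t$ makes every $f_t$ an embedding.
\item The quotient $\Symp(2n,\R)/\Symp(2n-2,\R)\simeq S^{2n-1}$ is $k$-connected. So we can deform $\gamma_t$, over $f_t$, to the form $\id_\C\oplus\,\Phi_t$ with $\Phi_t:E\to f_t^*\xi$ symplectic.
\item The space of injective linear maps $\R^{k-1}\to\R^{2n-1}$ is $(2n-k-1)$-connected, hence $k$-connected. So the family $df_t$ is homotopic, through monomorphisms over $f_t$, to the family of isotropic monomorphisms $\Phi_t|_{T\Lambda}$.
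\end{enumerate}
By (D), there is an isotropic isotopy $g_t$ from $f_0$ to $f_1$ such that the paths of isotropic monomorphisms $\Phi_t|_{T\Lambda}$ and $dg_t$ are homotopic with fixed endpoints. Restriction to $T\Lambda$ is a fibration from symplectic bundle maps $E\to\xi$ to isotropic monomorphisms $T\Lambda\to\xi$. Lifting the homotopy gives framings of $g_t$ which join $\Phi_0$ to $\Phi_1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
\textit{Step 1: Enlarging the cobordism.}

Take the disjoint union of $M'\times[0,1]$ and $l$ copies of $B$, and join each copy to $M'\times\{1\}$ by a Weinstein $1$-handle. This gives a subcritical cobordism $U(M')$ from $M'$ to $M'_l$. Being a composition of flexible cobordisms,
\[Y=W\cup U(M')\]
is a flexible Weinstein cobordism from $M$ to $M'_l$.

Since $W$ deformation retracts onto $M$, the manifold $Y$ is homotopy equivalent, relative to $M$, to the wedge $M\vee S^k\vee\dots\vee S^k$, where the spheres are the zero sections of the copies of $B$. In particular $\pi=\pi_1M\to\pi_1Y$ is an isomorphism. Let $r:Y\to M$ be the retraction that collapses the spheres. Over each sphere, the symplectic bundle $TY$ is $(TS^k\oplus\R^{n-k})\otimes\C$, which is trivial because $n-k\geq1$. Hence $TY$ is isomorphic to $r^*(TY|_M)$ relative to $M$, and $r$ lifts to a retraction
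\begin{equation}\label{retraction}
P(Y)\longrightarrow P(M).
\end{equation}

\textit{Step 2: Removing the handles of index $k+1$.}

In this step we deform only the Morse function of $Y$. In $U(M')$, cancel the minimum of each copy of $B$ with the $1$-handle joining that copy to $M'$. This leaves $l$ handles of index $k$. In $W$, apply (A). The boundary operator of $W$ is then a matrix $A$ of size $l$ over $\Z[\pi]$, invertible because $W$ is an h-cobordism.

Now $Y$ has $2l$ handles of index $k$ and $l$ of index $k+1$. The latter are attached before the handles of $U(M')$, so after reordering the boundary operator of $Y$ is $\binom{A}{0}$. Add $A^{-1}$ times the first block row to the second, then subtract $A$ times the second from the first:
\[
\begin{pmatrix}A\\0\end{pmatrix}\longrightarrow
\begin{pmatrix}A\\1\end{pmatrix}\longrightarrow
\begin{pmatrix}0\\1\end{pmatrix}.
\]
By (B), all the handles of index $k+1$ cancel. We have obtained an admissible path from the Morse function of $Y$ to one with exactly $l$ critical points, all of index $k$. We may place them on one level.

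\medskip
\textit{Step 3: Recognizing the remaining handles.}

Lift this path by (C). By (E), the cobordism $Y$ becomes the trace of a surgery along a framed link in $M$ with $l$ components, and its upper end is still $M'_l$. A homotopy of symplectic forms fixed near $M$ does not change the symplectic bundle $TY$, up to isomorphism relative to $M$. So there is still a retraction \eqref{retraction}.

By \eqref{dies}, each component of the frame map is null-homotopic in $P(Y)$. Composing with the retraction, we see that it is null-homotopic in $P(M)$. Therefore \emph{$M'_l$ is obtained from $M$ by surgery along a null framed link with $l$ components.}

\medskip
\textit{Step 4: Comparing with the trivial cobordism.}

This conclusion holds in particular for the trivial Weinstein cobordism $M\times[0,1]$, whose torsion is represented by the identity matrix of size $l$. So $M_l$ is also obtained from $M$ by surgery along a null framed link with $l$ components. The two links are isotopic by lemma \ref{null}, and (E) shows that $M_l$ and $M'_l$ are contactomorphic.
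\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
Let $W$ be a flexible Weinstein h-cobordism from $M=N_l$ to $M'$. Its torsion is represented by a matrix of size $l$. This time take $Y=U(N)\cup W$, a flexible cobordism from $N$ to $M'$. It deformation retracts onto $U(N)$, so the argument of step 1 gives a retraction $P(Y)\to P(N)$. Moreover $\pi_1N=\pi_1Y=\pi_1M$.

In step 2, listing the $k$-handles of $W$ first, the boundary operator is now $\binom{A}{C}$ for some matrix $C$, with $A$ invertible. We use $(1-C)A^{-1}$ in place of $A^{-1}$ in the first row operation and continue as before. By step 3, $M'$ is obtained from $N$ by surgery along a null framed link with $l$ components. By step 4, the result of such a surgery is $N_l=M$.
\end{proof}

\end{document}
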